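\documentclass[a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\s}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Lg}{\s{L}}
\newcommand{\GL}{\s{G.L}}
\newcommand{\CK}{\s{CK}}
\newcommand{\WK}{\s{CCDL^p}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\imp}{\supset}
\newcommand{\dia}{\Diamond}
\newcommand{\G}{\Gamma}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Nb}{\mathcal N_\Box}
\newcommand{\Nd}{\mathcal N_\Diamond}
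\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\conj}{{\textstyle\bigwedge}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\hi}[1]{\lceil #1\rceil}
\newcommand{\rl}[3]{(\mathsf{#1})\ \dfrac{#2}{#3}}

\title{Intuitionistic non-normal modal logics:\\
Cut elimination and completeness from one finite model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the characterisation of the intuitionistic non-normal modal logics of
Dalmonte, Grellois and Olivetti: cut-free derivability, Hilbert derivability and validity in
neighbourhood models coincide, and they are decidable. The proof consists of a single finite
model, defined directly from the cut-free calculus. It treats at once the 12 monomodal logics,
the 24 bimodal logics, Constructive K and the propositional fragment of Wijesekera's logic, and
it gives the finite model property for all of them. For three logics one of the original sequent
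rules is too strong. We correct it, and we prove cut admissibility for both versions.
\end{abstract}

\section{Introduction}

Non-normal modalities have been added to intuitionistic logic for several purposes.
Goldblatt \cite{Goldblatt} gave a neighbourhood semantics for a single such operator, while the
logic \WK{} of Wijesekera \cite{Wijesekera} and the logic \CK{} of Bellin \emph{et al.}
\cite{Bellin} have a possibility that does not distribute over disjunction. Dalmonte, Grellois
and Olivetti \cite{DGO} placed these systems in a common framework, together with 12 monomodal
and 24 bimodal intuitionistic versions of the classical non-normal logics. Their main result is
that each of these logics has three equivalent presentations, by a Hilbert system, by a sequent
calculus in which cut is admissible, and by a class of neighbourhood models, and that it is
decidable.\footnote{All our references to \cite{DGO} are to the preprint of January 2019.}

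The proof in \cite{DGO} has several stages. Weakening and contraction are shown admissible by
induction on derivations. Cut is eliminated in three theorems, each by a double induction that
examines pairs of rules; for \CK{} and \WK{} the result is quoted. Completeness is then proved
with two canonical models, one of which needs the disjunction property obtained from cut
elimination. Finally, a filtration and three ways of closing it give the finite model property,
except for the six logics based on \s{IE_2}; the logics \CK{} and \WK{} are not filtrated.

We replace all these stages by one construction. The worlds are saturated subsets of a finite set
of formulas. Without cut we do not know the truth set of a formula $A$ in advance, but we know two
bounds for it: the worlds that \emph{contain} $A$, and the worlds that \emph{derive} $A$.
We let $\Box A$ or $\dia A$ contribute \emph{every} upward closed set between these bounds
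(in monotonic logics, every set above the lower bound). An inclusion between such sets gives a
derivable sequent. Consequently
\begin{quote}
\emph{a violation of an interaction condition is an instance of the corresponding sequent rule,}
\end{quote}
and the model belongs to the right class. Apart from the usual soundness check, the proof takes
four short lemmas, with one maximality argument and one induction on formulas. It uses no result
of \cite{DGO} and no cut elimination theorem, not even the one for intuitionistic logic.

The ingredients have a history. Proving cut admissibility by cut-free completeness goes back to
the semi-valuations of Sch\"utte \cite{Schutte}, and a truth lemma with two bounds is the key
step of Okada \cite{Okada}. Lahav and Avron \cite{Lahav} give general semantic criteria of this
kind for fully structural calculi. Intervals of neighbourhoods are the idea behind the
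bi-neighbourhood semantics of Dalmonte, Olivetti and Negri \cite{DON}, which Dalmonte
\emph{et al.} \cite{DLOP} use to extract countermodels for classical non-normal logics.
The closure operator with which we avoid the structural rules is taken from Fiorentini and
Ferrari \cite{FF}. On an intuitionistic base, the closest works are Dalmonte, Grellois and
Olivetti \cite{DGO21}, where finite neighbourhood countermodels for \CK{} and \WK{} are read off
separate refutation calculi, and Valliappan \cite{Valliappan}, where completeness and
normalisation for some monotonic logics are obtained from a cover semantics. Our contribution is
to fit these ideas to the calculi and the models of \cite{DGO}, so that the non-monotonic logics
and all the interactions between $\Box$ and $\dia$ are handled by the same argument.

One correction is needed. For \s{IE_2C} and its two extensions, a rule of \cite{DGO} derives a
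formula that is not a theorem of the Hilbert system. We use a corrected rule in
Sections~\ref{sec:logics}--\ref{sec:cons}. In Section~\ref{sec:original} we give the
counterexample, and we show that our proof also yields cut admissibility for the uncorrected
calculi.

\section{Intuitionistic non-normal modal logics}\label{sec:logics}

\subsection{Hilbert systems}

Formulas are built from propositional variables and $\bot$ by $\land,\lor,\imp,\Box,\dia$.
We put $\neg A=A\imp\bot$ and $\top=\neg\bot$. The logics extend intuitionistic propositional
logic (\s{IPL}) with some of the following axioms and rules.
\[
\begin{array}{ll@{\qquad}ll}
\s{E_\Box} & A\imp B,\ B\imp A\ /\ \Box A\imp\Box B &
\s{E_\dia} & A\imp B,\ B\imp A\ /\ \dia A\imp\dia B\\
\s{M_\Box} & \Box(A\land B)\imp\Box A & \s{M_\dia} & \dia A\imp\dia(A\lor B)\\
\s{N_\Box} & \Box\top & \s{N_\dia} & \neg\dia\bot\\
\s{C_\Box} & \Box A\land\Box B\imp\Box(A\land B) &
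\s{K_\dia} & \Box(A\imp B)\imp(\dia A\imp\dia B)\\
\s{weak_a} & \neg(\Box\top\land\dia\bot) & \s{weak_b} & \neg(\dia\top\land\Box\bot)\\
\s{neg_a} & \neg(\Box A\land\dia\neg A) & \s{neg_b} & \neg(\Box\neg A\land\dia A)\\
\s{str} & \neg(A\land B)\ /\ \neg(\Box A\land\dia B)
\end{array}
\]
Throughout, \Lg{} is one of the following 38 logics.
\begin{itemize}
\item The eight $\Box$-logics have \s{E_\Box} and any of \s{M_\Box}, \s{C_\Box}, \s{N_\Box}.
The four $\dia$-logics have \s{E_\dia} and any of \s{M_\dia}, \s{N_\dia}. Their languages omit the
other modality.
\item The 24 bimodal logics have \s{E_\Box}, \s{E_\dia} and one of four bases:
\[
\s{IE_1}:\ \s{weak_a},\s{weak_b};\qquad \s{IE_2}:\ \s{neg_a},\s{neg_b};\qquad
\s{IE_3}:\ \s{str};\qquad \s{IM}:\ \s{M_\Box},\s{M_\dia},\s{str}.
\]
They may also have \s{C_\Box}, and they may have either \s{N_\dia} or both \s{N_\dia} and
\s{N_\Box}.
\item \CK{} has \s{E_\Box}, \s{E_\dia}, \s{M_\Box}, \s{M_\dia}, \s{C_\Box}, \s{N_\Box},
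\s{K_\dia}. The logic \WK{} has in addition \s{N_\dia} and \s{str}.
\end{itemize}
We say that \Lg{} \emph{has} a principle if it occurs in this list for \Lg, and that \Lg{} is
\emph{monotonic} if it has \s{M_\Box} or \s{M_\dia}.

The list contains some redundancies that are left out in \cite{DGO}. Each of \s{weak_a},
\s{neg_a}, \s{str} gives $\neg(\Box\top\land\dia\bot)$, so that \s{N_\dia} follows from
\s{N_\Box} in the 24 bimodal logics. In \CK, axiom \s{M_\dia} follows from necessitation and
\s{K_\dia}. Moreover, from $\neg(A\land B)$ we get $\Box A\imp\Box(B\imp\bot)$ and then
$\Box A\land\dia B\imp\dia\bot$, so that \s{str} is derivable in $\CK+\s{N_\dia}$.

\subsection{Sequent calculi}

A sequent is an expression $\G\seq C$, where $\G$ is a finite multiset. We write an empty succedent
as $\bot$; this is harmless, since no rule introduces $\bot$ on the right. The calculus \GL{}
contains the initial sequents $\G,p\seq p$ and $\G,\bot\seq C$ and the rules of \s{G3ip}
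\cite{TS}:
\begin{gather*}
\rl{L\land}{\G,A,B\seq C}{\G,A\land B\seq C}\qquad
\rl{L\lor}{\G,A\seq C\quad \G,B\seq C}{\G,A\lor B\seq C}\qquad
\rl{L{\imp}}{\G,A\imp B\seq A\quad \G,B\seq C}{\G,A\imp B\seq C}\\[1ex]
\rl{R\land}{\G\seq A\quad \G\seq B}{\G\seq A\land B}\qquad
\rl{R\lor}{\G\seq A_i}{\G\seq A_0\lor A_1}\qquad
\rl{R{\imp}}{\G,A\seq B}{\G\seq A\imp B}
\end{gather*}
Call a set or multiset $\Sigma$ \emph{allowed} if it has one element, or it is empty and \Lg{} has
\s{N_\Box}, or it has several elements and \Lg{} has \s{C_\Box}. For the modalities of its
language, \GL{} contains the rules
\[
\rl{\Box}{\Sigma\seq B\qquad \{B\seq A\}_{A\in\Sigma}}{\G,\Box\Sigma\seq\Box B}\qquad\qquad
\rl{\dia}{\Theta,B\seq C\qquad C\seq B}{\G,\Box\Theta,\dia B\seq\dia C}
\]
Here $\Sigma$ is allowed, and $\Theta$ is empty unless \Lg{} has \s{K_\dia}. If \Lg{} is
monotonic, only the first premiss of each rule is kept. Finally, \GL{} contains each of the
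following rules for which \Lg{} has the principle of the same name, with $\Sigma$ allowed and
non-empty.
\begin{gather*}
\rl{N_\dia}{B\seq\bot}{\G,\dia B\seq C}\qquad\qquad
\rl{str}{\Sigma,B\seq\bot}{\G,\Box\Sigma,\dia B\seq C}\\[1ex]
\rl{weak_a}{\seq A\qquad B\seq\bot}{\G,\Box A,\dia B\seq C}\qquad\qquad
\rl{weak_b}{\Sigma\seq\bot\qquad \seq B}{\G,\Box\Sigma,\dia B\seq C}\\[1ex]
\rl{neg_a}{\Sigma,B\seq\bot\qquad \neg\conj\Sigma\seq B}{\G,\Box\Sigma,\dia B\seq C}\qquad\qquad
\rl{neg_b}{\Sigma,B\seq\bot\qquad \{\neg B\seq A\}_{A\in\Sigma}}{\G,\Box\Sigma,\dia B\seq C}
\end{gather*}
Conjunctions $\conj\Sigma$ are formed in a fixed order, and $\conj\emptyset=\top$. The calculus has
no structural rules. In particular it does not contain \s{Cut}, which infers $\G\seq C$ from
$\G\seq A$ and $\G,A\seq C$.

These are the rules of \cite{DGO}, grouped into schemes. For instance, $(\Box)$ with empty
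$\Sigma$ is necessitation, and $(\dia)$ with non-empty $\Theta$ is Wijesekera's rule. The only
change is in $(\s{neg_a})$ when $\Sigma$ has several elements (see Section~\ref{sec:original}).

\section{Semantics}

\subsection{Neighbourhood models and soundness}

\begin{definition}[Dalmonte \emph{et al.} \cite{DGO}]
A \emph{coupled intuitionistic neighbourhood model} is a tuple
$\langle\W,\preceq,\Nb,\Nd,\V\rangle$, where $\preceq$ is a preorder on the non-empty set $\W$,
the function $\V$ assigns to each world a set of variables, and $\Nb,\Nd$ assign to each world a
family of subsets of $\W$. If $w\preceq v$, we require $\V(w)\subseteq\V(v)$,
$\Nb(w)\subseteq\Nb(v)$ and $\Nd(w)\supseteq\Nd(v)$. Variables and non-modal connectives are
interpreted as in intuitionistic Kripke models. Writing $[A]=\{w\mid w\Vdash A\}$, we put
\[
w\Vdash\Box A \text{ iff } [A]\in\Nb(w),\qquad\qquad
w\Vdash\dia A \text{ iff } \W\setminus[A]\notin\Nd(w).
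\]
For monomodal logics the unused function is dropped.
\end{definition}

It is easier to work with $\D(w)=\{\beta\subseteq\W\mid \W\setminus\beta\notin\Nd(w)\}$, which
determines $\Nd(w)$. Then $\D$ grows along $\preceq$, and $w\Vdash\dia A$ iff $[A]\in\D(w)$.
Let $-\alpha$ be the set of worlds $w$ such that no $v\succeq w$ is in $\alpha$. A family of sets
is \emph{supplemented} if it is closed under supersets.

An \emph{\Lg-model} is a model that satisfies, at every world $w$, the conditions below for the
principles that \Lg{} has. The middle column is the formulation of \cite{DGO}. The last column
restates it in terms of $\D$, for all $\alpha\in\Nb(w)$ and $\beta\in\D(w)$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\s{M_\Box} & $\Nb(w)$ is supplemented & \\
\s{C_\Box} & $\Nb(w)$ is closed under $\cap$ & \\
\s{N_\Box} & $\W\in\Nb(w)$ & \\
\s{M_\dia} & $\Nd(w)$ is supplemented & $\D(w)$ is supplemented\\
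\s{K_\dia} & if $\alpha\in\Nb(w)$ and $\gamma\in\Nd(w)$, then $\alpha\cap\gamma\in\Nd(w)$
  & $\alpha\cap\beta\in\D(w)$\\
\s{N_\dia} & $\W\in\Nd(w)$ & $\beta\neq\emptyset$\\
\hline
\s{weak_a}, \s{weak_b} & $\Nb(w)\subseteq\Nd(w)$ & $\beta\neq\W\setminus\alpha$\\
\s{neg_a} & if $\alpha\in\Nb(w)$, then $\W\setminus-\alpha\in\Nd(w)$ & $\beta\neq-\alpha$\\
\s{neg_b} & if $-\gamma\in\Nb(w)$, then $\W\setminus\gamma\in\Nd(w)$ & $\alpha\neq-\beta$\\
\s{str} & if $\alpha\in\Nb(w)$ and $\alpha\subseteq\gamma$, then $\gamma\in\Nd(w)$
  & $\alpha\cap\beta\neq\emptyset$\\
\hline
\end{tabular}
\end{center}
The restatements are obtained by taking complements. For \s{K_\dia} one also uses
supplementation and the inclusion
$\alpha\setminus(\alpha\cap\delta)\subseteq\W\setminus\delta$, with $\delta=\beta$ in one direction
and $\delta=\gamma$ in the other. We call the last four rows the \emph{interaction conditions}.

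The redundancies in our list of logics do not change the classes of models. Indeed, each
interaction condition turns $\W\in\Nb(w)$ into $\W\in\Nd(w)$. Also, in supplemented models the
conditions for \s{weak} and \s{str} are equivalent, and \cite{DGO} uses the former for \WK.

The \emph{translation} of $\G\seq C$ is $\conj\G\imp C$. A sequent is valid in a model if its
translation is forced at every world.

\begin{proposition}[Soundness]\label{prop:sound}
$(a)$ For each rule of $\GL+\s{Cut}$, the translation of the conclusion follows from those of the
premisses by the axioms and rules of \Lg. $(b)$ In each \Lg-model, the axioms of \Lg{} are valid
and its rules preserve validity.
\end{proposition}

\begin{proof}
$(a)$ The rules of \s{G3ip} and \s{Cut} are intuitionistically correct. In a rule involving
$\Sigma$, put $A=\conj\Sigma$. Since $\Sigma$ is allowed, \Lg{} proves
$\conj\Box\Sigma\imp\Box A$. In a monotonic logic, $F\imp G$ yields $\Box F\imp\Box G$ and
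$\dia F\imp\dia G$, because $F$ is then equivalent to $G\land F$, and $G$ to $F\lor G$. Together
with \s{E_\Box} and \s{E_\dia}, this settles $(\Box)$, and $(\dia)$ for empty $\Theta$. For
non-empty $\Theta$ the premiss yields $\conj\Box\Theta\imp\Box(B\imp C)$, and \s{K_\dia} applies.
Rule $(\s{str})$ follows from \s{str} for $A$ and $B$. In the other rules, the premisses give
these provable equivalences:
\begin{gather*}
(\s{N_\dia})\ B\equiv\bot;\qquad (\s{weak_a})\ A\equiv\top,\ B\equiv\bot;\qquad
(\s{weak_b})\ A\equiv\bot,\ B\equiv\top;\\
(\s{neg_a})\ B\equiv\neg A;\qquad (\s{neg_b})\ A\equiv\neg B.
\end{gather*}
The conclusion then follows from the axiom of the same name by \s{E_\Box} and \s{E_\dia}.

$(b)$ Truth sets are upward closed, since $\V$, $\Nb$ and $\D$ grow along $\preceq$. Hence \s{IPL}
is sound. Rules \s{E_\Box} and \s{E_\dia} are sound because the modal clauses depend only on truth
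sets. For each other principle, apply its condition to truth sets, using $[\top]=\W$,
$[\bot]=\emptyset$, $[A\land B]=[A]\cap[B]$, $[A\lor B]=[A]\cup[B]$ and $[\neg A]=-[A]$. For
\s{K_\dia} use $[A\imp B]\cap[A]\subseteq[B]$ and supplementation.
\end{proof}

\subsection{Completeness and finite model property}\label{sec:main}

We first pass from multisets to sets. Let $\Cl(\G)$ be the least set that contains the members of
$\G$, contains $A\land B$ when it contains $A$ and $B$, and contains $A\lor B$, $B\lor A$ and
$B\imp A$ when it contains $A$ (cf.\ \cite{FF}). For a finite set $X$ of formulas we define
\[
X\vdash C \quad\text{iff}\quad \G\seq C \text{ is derivable in \GL{} for every $\G$ such that }
X\subseteq\Cl(\G).
\]
This relation is preserved when $X$ grows, and it gives a derivation of $\G\seq C$ for every $\G$
containing the members of $X$. We write $X,A$ for $X\cup\{A\}$.

\begin{lemma}\label{lem:sets}
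The relation $\vdash$ contains the initial sequents and is closed under the right rules and the
modal rules of \GL, read with sets in place of multisets. Moreover, $X\vdash C$ holds in each of
these cases:
\begin{itemize}
\item[(i)] $A\land B\in X$ and $X,A,B\vdash C$;
\item[(ii)] $A\lor B\in X$, and both $X,A\vdash C$ and $X,B\vdash C$;
\item[(iii)] $A\imp B\in X$, and both $X\vdash A$ and $X,B\vdash C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X\subseteq\Cl(\G)$. Variables, $\bot$ and modal formulas that belong to $X$ must occur in $\G$
itself. So an initial sequent or modal rule that applies to $X$ applies to $\G$. The right rules
apply to $\G$ as well; for $(\s{R{\imp}})$ note that $X\cup\{A\}\subseteq\Cl(\G,A)$.

In (i)--(iii) let $F$ be the displayed member of $X$. If $F\notin\G$, then $\Cl(\G)$ contains,
respectively, both $A$ and $B$, one of them, or $B$. One of the hypotheses then gives $\G\seq C$
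directly. If $F\in\G$, apply the left rule for $F$. The closure of the antecedent of each premiss
contains $F$, so it includes $\Cl(\G)$ and hence $X$. It also contains the newly displayed
formulas. Thus each premiss is derivable by the corresponding hypothesis.
\end{proof}

We use Lemma~\ref{lem:sets} tacitly whenever we apply a rule to $\vdash$.

Fix a finite set $\Phi_0$ closed under subformulas. If \Lg{} is not based on \s{IE_2}, let
$\Phi=\Phi_0$. Otherwise let $\Phi$ be obtained by adding the formulas $\neg\conj\Sigma$, for
$\emptyset\neq\Sigma\subseteq\Phi_0$, and their subformulas. This adds no modal formula. Hence
$\Phi$ contains the negations needed to apply $(\s{neg_a})$ and $(\s{neg_b})$ to a set of its modal
formulas.

\begin{definition}
A \emph{world} is a set $X\subseteq\Phi$ such that $X\nvdash C$ for some formula $C$, and
\begin{itemize}
\item if $A\land B\in X$, then $A\in X$ and $B\in X$;
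\item if $A\lor B\in X$, then $A\in X$ or $B\in X$;
\item if $A\imp B\in X$ and $X\vdash A$, then $B\in X$.
\end{itemize}
Let $\W$ be the set of worlds, ordered by inclusion. For a finite set $\Sigma$ of formulas put
\[
\lo\Sigma=\{X\in\W\mid\Sigma\subseteq X\},\qquad
\hi\Sigma=\{X\in\W\mid X\vdash A\text{ for all }A\in\Sigma\}.
\]
We omit the braces of singletons.
\end{definition}

No rule has conclusion $\seq\bot$, so $\emptyset$ is a world, and it is the least one. No world
contains $\bot$. By the third clause, no world that contains $\neg A$ derives $A$, and therefore
\begin{equation}\label{eq:neg}
\lo{\neg A}\subseteq-\hi A.
\end{equation}

\begin{lemma}\label{lem:ext}
If $\Sigma\subseteq\Phi$ and $\lo\Sigma\subseteq\hi C$, then $\Sigma\vdash C$.
\end{lemma}

\begin{proof}
Suppose $\Sigma\nvdash C$. Take $X$ maximal with $\Sigma\subseteq X\subseteq\Phi$ and $X\nvdash C$.
By maximality, (i)--(iii) of Lemma~\ref{lem:sets} give the three clauses in the definition of a
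world. So $X$ belongs to $\lo\Sigma$ but not to $\hi C$.
\end{proof}

\begin{definition}
For $\Sigma\subseteq\Phi$, let $\R(\Sigma)$ consist of
\begin{itemize}
\item all $\alpha$ with $\lo\Sigma\subseteq\alpha\subseteq\W$, if \Lg{} is monotonic;
\item all upward closed $\alpha$ with $\lo\Sigma\subseteq\alpha\subseteq\hi\Sigma$, otherwise.
\end{itemize}
The model $\M_\Phi$ has worlds $\W$ ordered by inclusion, $\V(X)$ is the set of variables in $X$,
and
\begin{align*}
\Nb(X)&=\bigcup\{\R(\Sigma)\mid \Sigma\text{ is allowed and }\Box\Sigma\subseteq X\},\\
\D(X)&=\bigcup\{\R(\Theta,B)\mid \Box\Theta\subseteq X\text{ and }\dia B\in X\},
\end{align*}
where, as in rule $(\dia)$, the set $\Theta$ is empty unless \Lg{} has \s{K_\dia}.
\end{definition}

\begin{lemma}\label{lem:model}
$\M_\Phi$ is an \Lg-model.
\end{lemma}

\begin{proof}
The functions $\V$, $\Nb$ and $\D$ grow with $X$. If \Lg{} is monotonic, every $\R(\Sigma)$ is
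supplemented. In all cases $\W\in\R(\emptyset)$, and $\alpha\in\R(\Sigma)$,
$\alpha'\in\R(\Sigma')$ imply $\alpha\cap\alpha'\in\R(\Sigma\cup\Sigma')$. This gives the
conditions for \s{M_\Box}, \s{M_\dia}, \s{N_\Box}, \s{C_\Box} and \s{K_\dia}.

Suppose that one of the remaining conditions of \Lg{} fails at $X$. We show that a rule with
arbitrary succedent applies to $X$. Then $X\vdash C$ for all $C$, which is impossible for a world.
All the sequents below are obtained by Lemma~\ref{lem:ext}.

For \s{N_\dia}, we have $\emptyset\in\R(\Theta,B)$ with $\Box\Theta\subseteq X$ and $\dia B\in X$,
so $\Theta,B\vdash\bot$. If $\Theta$ is empty, $(\s{N_\dia})$ applies. Otherwise \Lg{} is \WK{} and
$(\s{str})$ applies.

Now let $\alpha\in\R(\Sigma)$ and $\beta\in\R(\Theta,B)$, as in the definitions of $\Nb(X)$ and
$\D(X)$, violate an interaction condition. In all four cases $\alpha\cap\beta=\emptyset$, so
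\[
\Sigma,\Theta,B\vdash\bot.
\]
If $\Sigma\cup\Theta$ is empty, then \Lg{} has \s{N_\Box} and an interaction principle, hence it
has \s{N_\dia}, and $(\s{N_\dia})$ applies. Assume that $\Sigma\cup\Theta$ is non-empty. It is
allowed, since logics with \s{K_\dia} have \s{C_\Box}. This settles the case of \s{str}. In the
other cases \Lg{} is not monotonic and $\Theta$ is empty. So $\alpha$ and $\beta$ are upward
closed, $\alpha\subseteq\hi\Sigma$ and $\beta\subseteq\hi B$.
\begin{itemize}
\item $\beta=-\alpha$. We have $\alpha\subseteq\hi{\conj\Sigma}$ by $(\s{R\land})$. By
\eqref{eq:neg}, $\lo{\neg\conj\Sigma}\subseteq-\alpha=\beta\subseteq\hi B$. Hence
$\neg\conj\Sigma\vdash B$, and $(\s{neg_a})$ applies.
\item $\alpha=-\beta$. By \eqref{eq:neg}, $\lo{\neg B}\subseteq-\beta=\alpha\subseteq\hi\Sigma$.
Hence $\neg B\vdash A$ for all $A\in\Sigma$, and $(\s{neg_b})$ applies.
\item $\beta=\W\setminus\alpha$. One of the two sets contains the least world, so it is $\W$ and
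the other is empty. If $\alpha=\W$, then $\vdash A$ for any $A\in\Sigma$, and $B\vdash\bot$, so
$(\s{weak_a})$ applies. If $\beta=\W$, then $\vdash B$ and $\Sigma\vdash\bot$, so $(\s{weak_b})$
applies.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
In $\M_\Phi$ we have $\lo F\subseteq[F]\subseteq\hi F$ for all $F\in\Phi$.
\end{lemma}

\begin{proof}
By induction on $F$. For variables and $\bot$ use the initial sequents. For $\land$ and $\lor$, the
first inclusion follows from the definition of a world and the second from the right rules.

$F=A\imp B$. Let $F\in X\subseteq Y$ and $Y\Vdash A$. By the induction hypothesis $Y\vdash A$, so
$B\in Y$, so $Y\Vdash B$. Thus $X\Vdash F$. Next, if $X\Vdash F$, then
$\lo{X,A}\subseteq[B]\subseteq\hi B$. Lemma~\ref{lem:ext} gives $X,A\vdash B$, and so $X\vdash F$.

$F=\Box B$. By the induction hypothesis $[B]\in\R(B)$, so $F\in X$ implies $X\Vdash F$. If
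$X\Vdash F$, then $[B]\in\R(\Sigma)$ for an allowed $\Sigma$ with $\Box\Sigma\subseteq X$. Thus
$\lo\Sigma\subseteq[B]\subseteq\hi B$ and, if \Lg{} is not monotonic,
$\lo B\subseteq[B]\subseteq\hi\Sigma$. By Lemma~\ref{lem:ext} these inclusions give the premisses
of $(\Box)$, and so $X\vdash F$.

$F=\dia C$. Again $[C]\in\R(C)$, so $F\in X$ implies $X\Vdash F$. If $X\Vdash F$, then
$[C]\in\R(\Theta,B)$ as in the definition of $\D(X)$. Thus
$\lo{\Theta,B}\subseteq[C]\subseteq\hi C$ and, if \Lg{} is not monotonic,
$\lo C\subseteq[C]\subseteq\hi B$. These inclusions give the premisses of $(\dia)$, and so
$X\vdash F$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let \Lg{} be any of the 38 logics, let $\G\seq C$ be a sequent, and let $\Phi$ be obtained as above
from the set $\Phi_0$ of its subformulas. The following are equivalent:
\begin{itemize}
\item[1)] $\G\seq C$ is derivable in \GL.
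\item[2)] $\G\seq C$ is derivable in $\GL+\s{Cut}$.
\item[3)] $\conj\G\imp C$ is a theorem of \Lg.
\item[4)] $\G\seq C$ is valid in all \Lg-models.
\item[5)] $\G\seq C$ is valid in all \Lg-models with at most $2^{|\Phi|}$ worlds.
\end{itemize}
\end{theorem}

\begin{proof}
Each item implies the next, trivially or by Proposition~\ref{prop:sound}. Assume 5). By
Lemma~\ref{lem:model} the sequent is valid in $\M_\Phi$. If $\Sigma$ is the set of members of $\G$,
Lemma~\ref{lem:truth} gives
\[
\lo\Sigma\subseteq[\conj\G]\subseteq[C]\subseteq\hi C.
\]
By Lemma~\ref{lem:ext} we have $\Sigma\vdash C$, and 1) follows.
\end{proof}

\section{Decidability and other consequences}\label{sec:cons}

\begin{corollary}\label{cor:all}
For each of the 38 logics, cut, weakening and contraction are admissible in \GL, and \GL{} is
equivalent to \Lg. The logic is sound and complete for \Lg-models, has the finite model property,
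and is decidable.
\end{corollary}

\begin{proof}
The three structural rules preserve item 4) of Theorem~\ref{thm:main}. For decidability, $\Phi$ is
computable from the sequent. Up to isomorphism there are finitely many models of the size given in
5) over the variables of the sequent, and each can be checked. The rest is part of the theorem.
\end{proof}

The other properties established for the family in \cite{DGO} also follow quickly.

\begin{corollary}
Each logic is conservative over \s{IPL} and has the disjunction property. None of them proves
$\neg\Box\neg p\imp\dia p$ or $\neg\dia\neg q\imp\Box q$. The 24 bimodal logics are pairwise
distinct.
\end{corollary}

\begin{proof}
A derivation of a non-modal sequent uses only rules of \s{G3ip}, and a derivation of
$\seq A\lor B$ ends with $(\s{R\lor})$. The one-world model with $\Nb(w)=\{\W\}$,
$\D(w)=\emptyset$ and $\V(w)=\{p\}$ satisfies every condition in the table and refutes both
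implications. Finally, consider the sequents
\begin{gather*}
\Box p,\dia\neg p\seq\bot;\qquad \Box\neg p,\dia(p\land q)\seq\bot;\qquad
\Box(p\land q)\seq\Box p;\\
\Box p,\Box q\seq\Box(p\land q);\qquad \dia\bot\seq\bot;\qquad \seq\Box\top.
\end{gather*}
Each can only be derived by a modal rule with non-modal premisses. Inspecting the rules, we find
that the first is derivable iff \Lg{} is not based on \s{IE_1}. The others are derivable iff \Lg{}
has, respectively, \s{str}, \s{M_\Box}, \s{C_\Box}, \s{N_\dia} and \s{N_\Box}. These six answers
determine the logic.
\end{proof}

\section{The original calculi for \s{IE_2C}}\label{sec:original}

In place of $(\s{neg_a})$, the calculi of \cite{DGO} for \s{IE_2C}, \s{IE_2CN_\dia} and
\s{IE_2CN_\Box} contain the following rule, which is called \s{neg_bC^{seq}} there:
\[
\rl{neg_a^+}{\Sigma,B\seq\bot\qquad\{\neg A\seq B\}_{A\in\Sigma}}{\G,\Box\Sigma,\dia B\seq C}
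\qquad(\Sigma\text{ non-empty}).
\]
The two rules coincide when $\Sigma$ has one element. In general they differ, because
$\neg(p\land q)$ does not imply $\neg p\lor\neg q$ in \s{IPL}.

\begin{example}
Rule $(\s{neg_a^+})$ derives $\Box p,\Box q,\dia(\neg p\lor\neg q)\seq\bot$ from premisses
derivable in \s{G3ip}. Take $\W=\{r,a,b,c,d\}$, where the only non-reflexive pairs of the order are
$r\preceq a$, $r\preceq b$ and $c\preceq d$. Let $[p]=\{a,d\}$ and $[q]=\{b,d\}$, so that
$[\neg p\lor\neg q]=\{a,b\}$. At every world $w$ put
\[
\Nb(w)=\{\{a,d\},\{b,d\},\{d\},\W\},\qquad \D(w)=\{\{a,b\}\}.
\]
The sets $-\alpha$ for $\alpha\in\Nb(w)$ are $\{b\}$, $\{a\}$, $\{r,a,b\}$ and $\emptyset$, and none
of them is in $\D(w)$. Also $-\{a,b\}=\{c,d\}\notin\Nb(w)$. The family $\Nb(w)$ contains $\W$ and
is closed under intersection, and $\emptyset\notin\D(w)$. So this is a model for all three logics,
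and every world forces the antecedent of the sequent. By Proposition~\ref{prop:sound}, the three
original calculi are not equivalent to their Hilbert systems.
\end{example}

The claims of \cite{DGO} about these calculi that do not involve the Hilbert systems, namely cut
admissibility and decidability, remain true, and our proof covers them.

\begin{proposition}
In the three calculi with $(\s{neg_a^+})$, cut is admissible and derivability is decidable.
\end{proposition}

\begin{proof}
Consider the \Lg-models that satisfy the following condition at every $w$:
\begin{itemize}
\item[$(*)$] there are no $\alpha_1,\dots,\alpha_n\in\Nb(w)$, with $n\geq1$, and $\beta\in\D(w)$
such that $\alpha_1\cap\dots\cap\alpha_n\cap\beta=\emptyset$ and $-\alpha_i\subseteq\beta$ for all
$i$.
\end{itemize}
Applied to truth sets, $(*)$ says that $(\s{neg_a^+})$ preserves validity. The other rules and
\s{Cut} do so by Proposition~\ref{prop:sound}.

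Now build $\M_\Phi$ from the calculus with $(\s{neg_a^+})$. In Section~\ref{sec:main}, rule
$(\s{neg_a})$ was used only for the case $\beta=-\alpha$ of Lemma~\ref{lem:model}, which is an
instance of $(*)$ with $n=1$. So it suffices to verify $(*)$. Suppose that
$\alpha_i\in\R(\Sigma_i)$ and $\beta\in\R(B)$ violate it at $X$, and let
$\Sigma=\bigcup_i\Sigma_i$. As in that lemma, $\Sigma,B\vdash\bot$, and we may assume that $\Sigma$
is non-empty. For $A\in\Sigma_i$, \eqref{eq:neg} gives
$\lo{\neg A}\subseteq-\alpha_i\subseteq\beta\subseteq\hi B$, so $\neg A\vdash B$. Thus
$(\s{neg_a^+})$ applies to $X$, a contradiction.

Hence items 1), 2), 4) and 5) of Theorem~\ref{thm:main} are equivalent for these calculi and the
models satisfying $(*)$. We conclude as in Corollary~\ref{cor:all}.
\end{proof}

\section{Conclusion and further work}

One finite model yields cut admissibility, the equivalence with the Hilbert systems,
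completeness, the finite model property and decidability for the whole family. Being semantic, the
proof gives no local cut reduction steps and no bounds on the height of derivations. We have also
not reconsidered the translations of \cite{DGO} between neighbourhood models and the earlier
semantics of \CK{} and \WK.

The model has exponentially many worlds in the length of the sequent, except for the logics based
on \s{IE_2}, where our choice of $\Phi$ gives a doubly exponential bound. We have not tried to
optimise this. It would be natural to test the construction on axioms such as \s{T} and \s{4},
whose rules relate a world to its own neighbourhoods or keep modal formulas in their premisses.

\end{document}
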